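\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\Det}{\mathsf{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Minimax Regret of Multidimensional Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multidimensional binary search, a player guesses the inner products of a hidden vector in the $d$-dimensional unit ball with adversarial unit directions, and is told only whether each guess was too high. Regret is the number of guesses that miss by more than $\epsilon$. We determine the minimax regret up to absolute constants for every $d$ and every $\epsilon\le 1/2$. It is $\Theta(d\log(1+1/(d\epsilon^2)))$ for randomized algorithms, and this rate is attained in polynomial time. Deterministic algorithms pay an additional $\Theta(\epsilon^{-2}\log(1+d\epsilon^2))$, and a single deterministic algorithm is optimal for all $\epsilon$ at once. We also give a deterministic polynomial time algorithm that is optimal for all $\epsilon\le1/\sqrt d$ at once. Under an average-case hardness hypothesis, no deterministic polynomial time algorithm is optimal on the whole range.
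\end{abstract}

\section{Introduction}

Binary search on an interval makes $\Theta(\log(1/\epsilon))$ guesses that are more than $\epsilon$ from the target. This is optimal for every $\epsilon$, and the procedure needs neither random bits nor the value of $\epsilon$. We ask how much of this remains true in $d$ dimensions.

In the multidimensional problem of Lobel, Paes Leme and Vladu \cite{LPV}, the target is a vector $\theta$ in the Euclidean unit ball. Unit vectors $u_t$ arrive one at a time. The player estimates $u_t^\top\theta$ and learns the sign of the error, but not its size. The model comes from feature-based pricing, where a seller sees only whether a product sold, and from drug dosing, where a doctor sees only whether a dose was too high.

Cohen, Lobel and Paes Leme \cite{CLP} bounded the number of errors larger than $\epsilon$ by $O(d^2\log(d/\epsilon))$. The main theorem of \cite{LPV} reduced this to $O(d\log(d/\epsilon))$, against a lower bound of $\Omega(d\log(1/(\epsilon\sqrt d)))$. Paes Leme, Podimata and Schneider \cite{PPS} obtained $O(d\log(1/\epsilon)+C)$ when $C$ answers are corrupted, in time exponential in $d$. A parallel line of work bounds the sum of the absolute errors, first by $O(d^4)$ \cite{PS} and then by $O(d\log d)$ \cite{LPS}. The optimal order $\sqrt d$ was reached recently by Gupta et al.\ \cite{Gupta}, in a more general cutting-plane game, and by Cosson et al.\ \cite{Cosson} and Sakaue \cite{Sakaue}. It implies a mistake bound of $O(\sqrt d/\epsilon)$.

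These results leave gaps on both sides of $\epsilon=1/\sqrt d$. At $\epsilon=1/(\sqrt d\log d)$ they place the regret between $d\log\log d$ and $d\log d$. For constant $\epsilon$ they place it between $1$ and $\sqrt d$.

\medskip
\noindent\textbf{Our Contributions:} We close these gaps. The minimax regret is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
 & $\epsilon\le 1/\sqrt d$ & $1/\sqrt d\le\epsilon\le 1/2$\\
\hline
Earlier upper bounds & $O(\min\{d\log(1/\epsilon),\sqrt d/\epsilon\})$ & $O(\sqrt d/\epsilon)$\\
Deterministic algorithms & $\Theta\big(d\log\frac{2}{d\epsilon^2}\big)$ & $\Theta\big(\epsilon^{-2}\log(2d\epsilon^2)\big)$\\
Randomized algorithms & $\Theta\big(d\log\frac{2}{d\epsilon^2}\big)$ & $\Theta(\epsilon^{-2})$\\
\hline
\end{tabular}
\end{center}
The lower bounds are in Section \ref{sec:lower}. The extra logarithm for deterministic algorithms comes from a knockout tournament among the coordinates.

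Our first algorithm, Ellipsoid Cascade, is deterministic, runs in polynomial time, and has regret $O(d\log(1+1/(\epsilon\sqrt d)))$ for all $\epsilon$ simultaneously (Theorem \ref{thm:cascade}). This settles the left column, and the same run has total absolute error $O(\sqrt d)$. The algorithm builds on the inscribed ellipsoid method of Tarasov, Khachiyan and Erlikh \cite{TKE}. From Liu, Paes Leme and Schneider \cite{LPS} it takes the ideas of inflating the knowledge set at several scales and of making progress at one of two scales in each round.

Our second algorithm, Balanced Bets, attains the entire deterministic row without knowing $\epsilon$, and pays $O(1)$ per corrupted answer (Theorem \ref{thm:bets}). It is not efficient. The randomized row is attained in polynomial time when $\epsilon$ is known (Theorem \ref{thm:random}).

Neither of these last two restrictions can simply be dropped. No algorithm attains the randomized row for all $\epsilon$ at once (Proposition \ref{prop:adapt}). If non-Gaussian component analysis is hard with linearly many samples, then no deterministic polynomial time algorithm attains the entire deterministic row (Theorem \ref{thm:hard}). This is our only conditional result.

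\medskip
\noindent\textbf{Relation to Standard Online Learning Problems:} As stressed in \cite{LPV}, the Perceptron and halving algorithms rely on being told when they err, and our player is not told. The random offsets of \cite{LPS} remove this obstacle, so the randomized row is the easier one. Its rate is also the complexity of convex feasibility with a separation oracle, determined by Obozov and Gasnikov \cite{OG}, and their method could replace ours in the proof of Theorem \ref{thm:random}. Our deterministic lower bound shows that without randomness, unobserved mistakes have a real cost.

\section{The Model}

Nature fixes $\theta\in\R^d$ with $\norm\theta\le1$. In round $t=1,2,\dots$ it reveals a unit vector $u_t$, which may depend on all earlier rounds. The player guesses $x_t\in\R$ and receives $y_t=+1$ if $x_t\le u_t^\top\theta$ and $y_t=-1$ otherwise. The error is
\[
\err_t=|u_t^\top\theta-x_t|=y_t(u_t^\top\theta-x_t).
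\]
A round is a \emph{mistake} at tolerance $\epsilon$ if $\err_t>\epsilon$. The \emph{regret} is the total number of mistakes, in expectation if the player is randomized.

Throughout, $0<\epsilon\le1/2$, we write $k=1/\epsilon^2$ unless stated otherwise, and logarithms are natural. The two rates in the table are
\[
\Ran(k)=d\log(1+k/d),\qquad \Det(k)=d\log(1+k/d)+k\log(1+d/k).
\]
Both functions are increasing and concave and tend to $0$ at $0$. Hence multiplying $k$ by a constant changes them by at most that constant factor. We will also use
\begin{equation}\label{eq:rates}
\max\Big\{\frac{dk}{d+k},\ \log(1+k)\Big\}\le\Ran(k)\le k,\qquad \Ran(k)\le\Det(k)\le\Ran(k)+d.
\end{equation}
In particular $\Det(k)=\Theta(\Ran(k))$ for $k\ge d$, and $\Ran(k)=\Theta(k)$ for $k\le d$.

\section{Lower Bounds}\label{sec:lower}

The first bound is the cube construction of \cite{LPV}, applied in a subspace of suitable dimension.

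\begin{proposition}\label{prop:lb-random}
Every algorithm has regret $\Omega(\Ran(k))$ on some instance.
\end{proposition}

\begin{proof}
Let $m=\min\{d,\lfloor k/2\rfloor\}$, and let $b\ge1$ be the largest integer with $2^b-1<\sqrt{k/m}$. The interval $[-1/\sqrt m,1/\sqrt m]$ contains $2^b$ points at mutual distance greater than $2\epsilon$. Draw $\theta_1,\dots,\theta_m$ independently and uniformly from these points, and set the other coordinates to zero. Nature presents each of $e_1,\dots,e_m$ for $b$ consecutive rounds.

Condition on the player's coins and on all coordinates but $\theta_i$. The $s$-th guess for $e_i$ then takes at most $2^{s-1}\le2^{b-1}$ values, and each is within $\epsilon$ of at most one of the points. So every round is a mistake with probability at least $1/2$, and the regret is at least $mb/2$. This is $\Omega(d\log(1+k/d))$ if $m=d$, and $\Omega(k)$ otherwise.
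\end{proof}

\begin{proposition}\label{prop:lb-det}
Every deterministic algorithm has regret $\Omega(\Det(k))$ on some instance.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:lb-random}, it suffices to force $\Omega(k\log(1+d/k))$ mistakes when $k\le d$. Let $m=\lfloor k/4\rfloor\ge k/8$ and $b=\lfloor\log_2(d/m)\rfloor\ge\log_2(1+d/k)$. Choose $m$ disjoint blocks of $2^b$ coordinates and run a knockout tournament in each. For a match between $i$ and $i'$, nature presents $(e_i-e_{i'})/\sqrt2$. If the guess is at most $0$, nature answers $+1$ and $i$ advances. Otherwise it answers $-1$ and $i'$ advances.

Let $\theta$ equal $1/\sqrt m$ on the $m$ champions and $0$ elsewhere. Every answer is correct for $\theta$, because the loser of a match has coordinate $0$ and the winner has a nonnegative coordinate. In each of the $mb$ matches involving a champion, the error is at least $1/\sqrt{2m}>\epsilon$. Since the algorithm is deterministic, nature can compute $\theta$ before the game starts.
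\end{proof}

\section{The Ellipsoid Cascade Algorithm}\label{sec:cascade}

The analysis of \cite{LPV} counts every round in which the cylindrified knowledge set is wider than $\epsilon$. A set can be wide in many rounds in which the guess is nevertheless accurate. We therefore use a potential that records the errors themselves. This is possible because $\err_t$ is a known affine function of the unknown $\theta$.

For $\Sigma\succ0$, let $E(z,\Sigma)=\{z+\Sigma^{1/2}v:\norm v\le1\}$. Along a direction $u$, this ellipsoid has \emph{center} $u^\top z$ and \emph{radius} $\sqrt{u^\top\Sigma u}$.

\begin{definition}\label{def:cost}
Given a convex set $K$ with nonempty interior and an affine function $\ell$, the \emph{cost} of $E=E(z,\Sigma)$ is
\[
F(E)=d\norm z^2+\tr(d\Sigma)-\log\det(d\Sigma)-\ell(z).
\]
The \emph{potential} is $\Phi=\inf_{E\subseteq K}F(E)$. An ellipsoid $E\subseteq K$ is \emph{near-optimal} if $F(E)\le\Phi+1/100$.
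\end{definition}

A near-optimal ellipsoid has $\Sigma\preceq2I/d$. Otherwise, lowering the top eigenvalue of $d\Sigma$ to $1$ would shrink the ellipsoid and save more than $1-\log2$.

The algorithm has levels $j=0,1,2,\dots$ with scales
\[
\eta_j=2^{1-2^j}/\sqrt d.
\]
Level $j$ keeps a polyhedron $K_j$, an affine function $\ell_j$ and a near-optimal ellipsoid $E_j$. Initially these are $\R^d$, $0$ and $E(0,I/d)$. We write $F_j$ and $\Phi_j$ for its cost and potential.

Only finitely many levels are used at any time. Set $\epsilon_t=\epsilon$ if the tolerance is known, and $\epsilon_t=2^{-t}/\sqrt d$ if it is not. Let $J_t$ be the least $J$ with $44\cdot2^Jd\eta_J\le\epsilon_t$. In round $t$, let $c_j$ and $\sigma_j$ be the center and radius of $E_j$ along $u_t$, and proceed as follows.

\begin{enumerate}
\item Find the least $j<J_t$ such that $|c_{j+1}-c_j|>2\eta_j$ or $\sigma_{j+1}>4\eta_{j+1}$. The round is \emph{charged} to this level. If there is no such $j$, the round is \emph{idle}: guess $c_{J_t}$ and skip the remaining steps.
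\item If $|c_{j+1}-c_j|\le2\eta_j$, guess $x_t=c_{j+1}$ and set $i=j+1$. Otherwise let $s=\sgn(c_{j+1}-c_j)$ and guess $x_t=c_j+s\eta_j$. In that case set $i=j$ if $y_t=s$, and $i=j+1$ if $y_t=-s$.
\item \emph{Cut} level $i$: intersect $K_i$ with $\{z:y_t(u_t^\top z-x_t)\ge-\eta_i\}$.
\item \emph{Tilt} level $j$: add $y_t(u_t^\top z-x_t)/(1000\eta_j)$ to $\ell_j(z)$.
\item Recompute $E_j$ and $E_{j+1}$.
\end{enumerate}

\begin{theorem}\label{thm:cascade}
Ellipsoid Cascade has regret $O(d\log(1+1/(\epsilon\sqrt d)))$, which is $O(\Ran(k))$ for $\epsilon\le1/\sqrt d$. With $\epsilon_t=2^{-t}/\sqrt d$, the bound holds for all $\epsilon$ simultaneously, and $\sum_t\err_t=O(\sqrt d)$.
\end{theorem}

We will show that a cut raises the potential of its level by a constant, while a tilt lowers it by at most a much smaller constant. On the other hand, $K_j$ always contains a ball around $\theta$, and each tilt lowers the cost of that ball in proportion to the error. Comparing the two bounds both the number of rounds charged to a level and their total error.

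\section{Convex Geometry Tools}

Fix $K$ and $\ell$ as in Definition \ref{def:cost}, and a unit vector $u$. In this section $E$ and $E'$ are ellipsoids contained in $K$, with centers $c,c'$ and radii $\sigma,\sigma'$ along $u$. The following lemma adapts the volume estimate behind the inscribed ellipsoid method \cite{TKE} to our cost.

\begin{lemma}[Merging]\label{lem:merge}
Let $h=\max\{|c-c'|,|\sigma-\sigma'|\}/\sigma$. Then
\[
F(E)+F(E')-2\Phi\ge2\log\Big(1+\frac{h^2}{4(1+h)}\Big).
\]
\end{lemma}

\begin{proof}
Let $E=E(z,\Sigma)$ and $E'=E(z',\Sigma')$. Write $\Sigma=WW^\top$ and $\Sigma'=W\Lambda^2W^\top$ with $\Lambda$ positive diagonal, and let $G=W\Lambda W^\top$ be their geometric mean. Then
\[
\det G=\sqrt{\det\Sigma\det\Sigma'},\qquad G\preceq\tfrac12(\Sigma+\Sigma'),\qquad v^\top Gv\le rr',
\]
where $r,r'$ are the radii of $E,E'$ along an arbitrary unit vector $v$. The last inequality is Cauchy--Schwarz. Put $\bar z=(z+z')/2$, $\Delta=(z-z')/2$, $\bar r=(r+r')/2$ and $\bar F=(F(E)+F(E'))/2$.

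\emph{Step 1: different centers.} Let $a=v^\top\Delta$ and $b=(r-r')/2$. The support function of $\operatorname{conv}(E\cup E')-\bar z$ at $v$ is $\max\{r+a,r'-a\}=\bar r+|a+b|$. Since $|a-b|\le|a+b|+2\bar r$,
\[
v^\top(G+\Delta\Delta^\top)v\le rr'+a^2=\bar r^2+(a+b)(a-b)\le(\bar r+|a+b|)^2.
\]
Thus $E(\bar z,G+\Delta\Delta^\top)\subseteq K$. We bound its cost using $\norm{\bar z}^2+\norm\Delta^2=(\norm z^2+\norm{z'}^2)/2$ and $\Delta^\top G^{-1}\Delta\ge(u^\top\Delta)^2/u^\top Gu$. This gives
\[
\Phi\le\bar F-\log(1+\Delta^\top G^{-1}\Delta)\le\bar F-\log\Big(1+\frac{(c-c')^2}{4\sigma\sigma'}\Big).
\]

\emph{Step 2: different radii.} Let $H=(\Sigma+\Sigma'+2G)/4$. Then $v^\top Hv\le\bar r^2$, so $E(\bar z,H)\subseteq K$. Moreover $G\preceq H\preceq(\Sigma+\Sigma')/2$. All eigenvalues of $G^{-1}H$ are at least $1$, so
\[
\frac{\det H}{\det G}\ge\frac{u^\top Hu}{u^\top Gu}\ge\frac12+\frac{\sigma^2+\sigma'^2}{4\sigma\sigma'}=1+\frac{(\sigma-\sigma')^2}{4\sigma\sigma'}.
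\]
Hence $\Phi\le\bar F-\log(1+(\sigma-\sigma')^2/(4\sigma\sigma'))$.

The lemma follows from the two steps and $\sigma'\le(1+h)\sigma$.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Suppose $E$ is near-optimal and $E'\subseteq\{z:y(u^\top z-c)\ge-\sigma/4\}$ for some $y\in\{\pm1\}$. Then $F(E')\ge\Phi+1/25$.
\end{lemma}

\begin{proof}
The inclusion says that $y(c'-c)+(\sigma-\sigma')\ge3\sigma/4$, so $h\ge3/8$. By Lemma \ref{lem:merge}, $F(E')-\Phi\ge2\log(1+9/352)-1/100>1/25$.
\end{proof}

\begin{lemma}[Linear Growth]\label{lem:growth}
If $E$ is near-optimal, then $|c'-c|\le\sigma\,\big(1+5(F(E')-\Phi)\big)$.
\end{lemma}

\begin{proof}
We may assume $a=|c'-c|/\sigma\ge1$. In the variables $(z,\Sigma^{1/2})$, both the cost and the constraint of lying in $K$ are convex. Let $E''$ lie a fraction $1/a$ of the way from $E$ to $E'$ in these variables. Its center along $u$ is at distance $\sigma$ from $c$. Lemma \ref{lem:merge} applied to $E$ and $E''$ gives
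\[
2\log(9/8)\le F(E)+F(E'')-2\Phi\le\frac2{100}+\frac{F(E')-\Phi}{a}.
\]
Since $2\log(9/8)>0.22$, we get $a\le5(F(E')-\Phi)$.
\end{proof}

\section{Analysis of the Ellipsoid Cascade Algorithm}

Stop the game after any finite number of rounds. Let $N_j$ be the number of cuts at level $j$, let $Q_j$ be the number of rounds charged to level $j$, and let $S_j$ be the total error in those rounds. Every cut at level $j$ preserves the ball $B_j=E(\theta,\eta_j^2I)$. Also $\ell_j(\theta)=S_j/(1000\eta_j)$. Therefore
\begin{equation}\label{eq:ball}
\Phi_j\le F_j(B_j)\le2d+d(2^j-1)\log4-\ell_j(\theta)\le2^{j+1}d-\frac{S_j}{1000\eta_j}.
\end{equation}

\begin{lemma}\label{lem:levels}
For every $j$, we have $Q_j\le300\cdot2^jd$ and $S_j\le3800\cdot2^jd\eta_j$.
\end{lemma}

\begin{proof}
Consider a round charged to $j$. We have $\sigma_j\le4\eta_j$, by the minimality of $j$ if $j\ge1$ and by near-optimality if $j=0$. In both cases of step 2, $|x_t-c_j|\le2\eta_j$.

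We check that the new halfspace lies in $\{z:y_t(u_t^\top z-c_i)\ge-\sigma_i/4\}$, so that Lemma \ref{lem:cut} applies at level $i$. In the first case of step 2, $x_t=c_i$ and $\eta_i<\sigma_i/4$. In the second case, $x_t$ lies between $c_j$ and $c_{j+1}$, at distance at least $\eta_j$ from each. The choice of $i$ then gives $y_t(x_t-c_i)\ge\eta_j\ge\eta_i$, which is enough.

Now let $E'$ be any ellipsoid in the updated $K_j$, and let $g=F_j(E')-\Phi_j\ge0$, with $F_j$ and $\Phi_j$ taken before the round. By Lemma \ref{lem:growth}, the tilt lowers the cost of $E'$ by at most
\[
\frac{2\eta_j+4\eta_j(1+5g)}{1000\eta_j}=0.006+0.02g.
\]
Its new cost is therefore at least $\Phi_j+0.98g-0.006$. If $i=j$, then $g\ge1/25$ and $0.98g\ge0.039$. If $i=j+1$, then $\Phi_{j+1}$ rises by at least $1/25$.

All potentials start at $d\ge0$, so $\Phi_j\ge0.039N_j-0.006Q_j$. Together with \eqref{eq:ball}, this yields
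\begin{equation}\label{eq:levels}
39N_j+S_j/\eta_j\le2000\cdot2^jd+6Q_j.
\end{equation}
Let $\mu=\max_jN_j/(2^jd)$, which is finite. A round charged to $j$ cuts level $j$ or $j+1$, so $Q_j\le N_j+N_{j+1}\le3\mu2^jd$. Then \eqref{eq:levels} gives $39\mu\le2000+18\mu$, so $\mu\le100$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
First consider an idle round $t$, and let $J=J_t$. Then $\sigma_J\le4\eta_J$. Since $J_t$ is nondecreasing, level $J$ has never been tilted, so $\Phi_J\ge0$. Lemma \ref{lem:growth} with $E'=B_J$ and \eqref{eq:ball} give
\[
\err_t\le4\eta_J(1+10\cdot2^Jd)\le\epsilon_t.
\]
If $\epsilon_t=\epsilon$, idle rounds are never mistakes. If $\epsilon_t=2^{-t}/\sqrt d$, they contribute at most $\log_2(1+1/(\epsilon\sqrt d))$ mistakes and total error at most $1$.

For the other rounds, note that the ratio of consecutive terms of $2^j\eta_j$ is $2^{1-2^j}$. Hence $\sum_{j\ge p}2^j\eta_j\le3\cdot2^p\eta_p$ for every $p$. Taking $p=0$, Lemma \ref{lem:levels} gives $\sum_jS_j=O(\sqrt d)$. Now let $p$ be the least index with $\eta_p\le\epsilon$. The number of mistakes in non-idle rounds is at most
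\[
\sum_{j<p}Q_j+\sum_{j\ge p}\frac{S_j}{\epsilon}=O\big((2^p-1)d+2^pd\eta_p/\epsilon\big).
\]
If $\epsilon\ge1/\sqrt d$, then $p=0$ and this is $O(\sqrt d/\epsilon)$. Otherwise it is $O(2^pd)$, and $\eta_{p-1}>\epsilon$ gives $2^{p-1}<1+\log_2(1/(\epsilon\sqrt d))$. In both cases it is $O(d\log(1+1/(\epsilon\sqrt d)))$.
\end{proof}

\section{The Balanced Bets Algorithm}\label{sec:bets}

When $\epsilon$ is much larger than $1/\sqrt d$, the bound $\sqrt d/\epsilon$ is far from $\Det(k)$. We now match Proposition \ref{prop:lb-det} on the whole range. In this section nature may flip up to $C$ of the answers $y_t$, and $\err_t$ still means $|u_t^\top\theta-x_t|$.

\begin{theorem}\label{thm:bets}
There is a deterministic algorithm, depending only on $d$, whose regret is $O(\Det(1/\epsilon^2)+C)$ for all $\epsilon$ and $C$ simultaneously.
\end{theorem}

The algorithm keeps a population of forecasters who bet on $y_t$, and it makes the guess at which the bets cancel. This rule is a form of the window median of \cite{PPS} and of defensive forecasting \cite{VTS}. In \cite{PPS} the forecasters are fixed vectors, which costs $d\log(1/\epsilon)$. Ours are learners that receive corrections, as in Ben-David, P\'al and Shalev-Shwartz \cite{BPS}. They also regress on the player's own guesses, and this keeps the description of the corrections short over an infinite horizon.

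\subsection{Forecasters}

Fix a scale $\delta\le1$. In this subsection put $k=1/\delta^2$ and
\[
L=4\log(1+d/k),\qquad w=\frac{k}{512(d+k)},\qquad A_t=LI+w\sum_{s<t}u_su_s^\top,\qquad\sigma_t^2=u_t^\top A_t^{-1}u_t.
\]
Write $\norm z_A^2=z^\top Az$. A \emph{forecaster} is specified by integers $n_1,n_2,\dots$. It starts at $z_1=0$. In round $t$ it computes
\[
\tilde z_t=z_t+\delta n_tA_t^{-1}u_t/\sigma_t^2
\]
and forecasts $f_t=u_t^\top\tilde z_t=u_t^\top z_t+\delta n_t$. After the guess, it lets $o_t$ be the point of $[f_t-\delta,f_t+\delta]$ closest to $x_t$. It then moves to the minimizer $z_{t+1}$ of
\[
q_t(z)=\norm{z-\tilde z_t}_{A_t}^2+w(u_t^\top z-o_t)^2.
\]
We give the choice $n_t=n$ the probability
\[
\pi_t(n)=e^{-n^2/\sigma_t^2}/Z(\sigma_t),\qquad\text{where } Z(\sigma)=\sum_{n\in\mathbb Z}e^{-n^2/\sigma^2}.
\]

\begin{lemma}[Tracking]\label{lem:track}
For every $\theta$ in the unit ball and every sequence of $T$ directions and guesses, some forecaster has $|f_t-u_t^\top\theta|\le\delta$ for all $t\le T$ and
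\[
\sum_{t\le T}\log\frac1{\pi_t(n_t)}\le O(\Det(k))+w\sum_{t\le T}\min\{\err_t^2/\delta^2,4\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the corrections.} Let $n_t$ be $a_t=u_t^\top(\theta-z_t)/\delta$ rounded toward zero. Then $|f_t-u_t^\top\theta|\le\delta$ and $n_ta_t\ge n_t^2$, so
\[
\norm{\theta-\tilde z_t}_{A_t}^2=\norm{\theta-z_t}_{A_t}^2-\frac{\delta^2(2n_ta_t-n_t^2)}{\sigma_t^2}\le\norm{\theta-z_t}_{A_t}^2-\frac{\delta^2n_t^2}{\sigma_t^2}.
\]
Since $u_t^\top\theta\in[f_t-\delta,f_t+\delta]$, we have $|u_t^\top\theta-o_t|\le\min\{\err_t,2\delta\}$. Therefore
\[
\norm{\theta-z_{t+1}}_{A_{t+1}}^2=q_t(\theta)-q_t(z_{t+1})\le\norm{\theta-\tilde z_t}_{A_t}^2+w\min\{\err_t^2,4\delta^2\}.
\]
Summing over $t$ gives $\sum_tn_t^2/\sigma_t^2\le Lk+w\sum_t\min\{\err_t^2/\delta^2,4\}$, and $Lk\le4\Det(k)$.

\emph{Step 2: the normalizing constants.} It remains to show that $\sum_t\log Z(\sigma_t)=O(\Det(k))$. Let
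\[
\Psi_t=\log\det(A_t+I)-\log\det A_t\ge0,\qquad\lambda(\sigma)=\log\Big(1+\frac{\sigma^4}{1+2\sigma^2}\Big).
\]
Jensen's inequality for $s\mapsto s/(1+s)$, applied to the eigenvalues of $A_t^{-1}$, gives $u_t^\top(A_t+I)^{-1}u_t\le\sigma_t^2/(1+\sigma_t^2)$. Since $w\le1$,
\[
\Psi_t-\Psi_{t+1}=\log\frac{1+w\sigma_t^2}{1+w\,u_t^\top(A_t+I)^{-1}u_t}\ge\log\Big(1+\frac{w\sigma_t^4}{1+\sigma_t^2+w\sigma_t^2}\Big)\ge w\lambda(\sigma_t).
\]
Thus $\sum_t\lambda(\sigma_t)\le(d/w)\log(1+1/L)$.

The continuous function $e^{1/(2\sigma^2)}\log Z(\sigma)/\lambda(\sigma)$ tends to $0$ as $\sigma\to0$ and to $1/2$ as $\sigma\to\infty$, so it is bounded. Since $\sigma_t^2\le1/L$ and $e^{-L/2}=k^2/(d+k)^2$,
\[
\sum_t\log Z(\sigma_t)=O\Big(e^{-L/2}\,\frac dw\log(1+1/L)\Big)=O\Big(\frac{dk}{d+k}\log(1+1/L)\Big).
\]
Finally, $L\ge4d/(d+k)$ gives $1+1/L\le2(1+k/d)$. By \eqref{eq:rates}, the sum is $O(\Ran(k))$.
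\end{proof}

\subsection{Balancing the Bets}

We use forecasters at all scales $\delta_j=2^{-j}$, $j\ge0$. Scale $j$ starts with wealth $2^{-j-1}$, so the total wealth is $1$. When $u_t$ arrives, each sequence $(n_1,\dots,n_{t-1})$ divides its wealth among its extensions according to $\pi_t$. Let
\[
\beta(s)=\tfrac12\sgn(s)\min\{1,\max\{|s|-1,0\}\}.
\]
The algorithm guesses the smallest zero $x_t$ of the function
\[
x\mapsto\sum W\cdot\beta\big((f_t-x)/\delta_j\big),
\]
where the sum runs over all $(j,n_1,\dots,n_t)$ and $W$ is the corresponding wealth. By dominated convergence this function is continuous, with limits $1/2$ at $-\infty$ and $-1/2$ at $+\infty$, so the zero exists. After the answer, each wealth is multiplied by $1+y_t\beta((f_t-x_t)/\delta_j)$. The total remains $1$ for either answer.

\begin{proof}[Proof of Theorem \ref{thm:bets}]
Fix a horizon $T$. Let $k_j=4^j$, and let $M_j$ be the number of rounds $t\le T$ with $\err_t>4\delta_j$. Follow the forecaster given by Lemma \ref{lem:track} at scale $\delta_j$. When the answer is correct, $y_t(f_t-x_t)\ge\err_t-\delta_j$. Its wealth is then multiplied by at least $1$, and by $3/2$ if $\err_t>4\delta_j$. When the answer is flipped, the factor is at least $1/2$. Hence
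\[
1\ge2^{-j-1}(3/2)^{M_j}\,3^{-C}\prod_{t\le T}\pi_t(n_t).
\]
We have $(j+1)\log2\le\log(1+k_j)\le\Det(k_j)$. Also, for $s\ge0$,
\[
\min\{s^2,4\}\le64\sum_{i\ge1}4^{-i}\,\mathbf 1\{s>4\cdot2^{-i}\}.
\]
So Lemma \ref{lem:track} bounds each scale in terms of the finer ones:
\begin{equation}\label{eq:recursion}
M_j\log\tfrac32\le O(\Det(k_j)+C)+\frac{k_j}{8(d+k_j)}\sum_{i\ge1}4^{-i}M_{j+i}.
\end{equation}

Let $\mu=\sup_jM_j/(\Det(k_j)+C)$, which is finite because $M_j\le T$. By \eqref{eq:rates}, $\Det(k_{j+i})\le\Ran(k_j)+d(1+i\log4)$. Since $\sum_{i\ge1}4^{-i}(1+i\log4)<1$,
\[
\sum_{i\ge1}4^{-i}M_{j+i}\le\mu\Big(\frac{\Ran(k_j)+C}{3}+d\Big).
\]
Using $dk_j/(d+k_j)\le\Ran(k_j)$, the last term of \eqref{eq:recursion} is at most $\mu(\Det(k_j)+C)/6$. It follows that $\mu\log(3/2)\le O(1)+\mu/6$, so $\mu=O(1)$ uniformly in $T$.

Given $\epsilon$, choose $j$ with $4\delta_j\le\epsilon<8\delta_j$. The regret is at most $M_j=O(\Det(64/\epsilon^2)+C)=O(\Det(1/\epsilon^2)+C)$.
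\end{proof}

\section{Why Randomization?}

The tournament in Proposition \ref{prop:lb-det} relies on knowing on which side of zero the guess will fall. A random offset, as used in \cite{LPS,Cosson}, takes this knowledge away.

\begin{theorem}\label{thm:random}
For known $\epsilon$, there is a randomized polynomial time algorithm with regret $O(\Ran(k))$.
\end{theorem}

\begin{proof}
For $k\ge d$, use Theorems \ref{thm:cascade} and \ref{thm:time}. For $k<d$, keep a vector $z$, initially $0$. In each round draw a uniform sign $\xi$ and guess $u_t^\top z+\xi\epsilon/2$. If $y_t=\xi$, make the Perceptron update $z\leftarrow z+\xi\epsilon u_t/2$.

An update occurs only if $\xi u_t^\top(\theta-z)\ge\epsilon/2$, so it lowers $\norm{\theta-z}^2$ by at least $\epsilon^2/4$. There are therefore at most $4k$ updates. A mistake requires $|u_t^\top(\theta-z)|>\epsilon/2$, and any such round causes an update with probability $1/2$. The regret is at most $8k=O(\Ran(k))$.
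\end{proof}

The size of the offset depends on $\epsilon$. The next result shows that some such dependence is necessary. Its proof is in Appendix \ref{app:adapt}.

\begin{proposition}\label{prop:adapt}
If a randomized algorithm has regret at most $\mu/\epsilon^2$ for every instance and every $\epsilon\le1/2$, then $\mu=\Omega(\log d/\log\log d)$ as $d\to\infty$.
\end{proposition}

\section{Computation}

We count operations on real numbers, including square roots and logarithms, at unit cost.

\subsection{Implementing Ellipsoid Cascade}

\begin{theorem}\label{thm:time}
Ellipsoid Cascade can be implemented deterministically. Round $t$ takes $\mathrm{poly}(d,\log(1/\epsilon))$ operations if $\epsilon_t=\epsilon$, and $\mathrm{poly}(d,t)$ operations if $\epsilon_t=2^{-t}/\sqrt d$.
\end{theorem}

\begin{proof}
We have $2^{J_t}=O(\log(d/\epsilon_t))$. By Lemma \ref{lem:levels}, the number $N$ of non-idle rounds up to time $t$ is $O(d\log(d/\epsilon_t))$. Also $\log(1/\eta_j)=O(\log(d/\epsilon_t))$ for $j\le J_t$. So it suffices to find a near-optimal ellipsoid at level $j$ in $\mathrm{poly}(d,N,\log X)$ operations, where $X=d(N+2)/\eta_j$.

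In the variables $z$ and $P=\Sigma^{1/2}\succ0$, this is a convex program with at most $N$ constraints of the form $y_s(u_s^\top z-x_s)-\norm{Pu_s}\ge-\eta_j$. We use the standard guarantee for the ellipsoid method \cite{GLS}. If the near-optimal points of a convex program in $n$ variables contain a ball of radius $r$, and lie within distance $\rho$ of the origin, then the method finds one of them with $O(n^2\log(\rho/r))$ separation and first-order queries.

Drop the constant term of $\ell_j$, so that $|\ell_j(z)|\le X\norm z$. Then $F_j\ge d\norm z^2-X\norm z+\frac d2\tr P^2$. The ball of radius $\eta_j/4$ around $(\theta,\eta_jI/2)$ is feasible, and $F_j\le X^{O(1)}$ on it. Hence $|\Phi_j|\le X^{O(1)}$, and we may take $\rho=X^{O(1)}$. By convexity, shrinking this ball toward a minimizer by a factor $X^{-O(1)}$ gives a ball of near-optimal points. So $\log(\rho/r)=O(\log X)$.
\end{proof}

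\subsection{A Barrier for Larger Tolerances}

Could an efficient deterministic algorithm match Theorem \ref{thm:bets}? We show that it would solve a problem in non-Gaussian component analysis that is believed to be hard.

Fix an integer $n\ge16$. Let $\nu$ be the law of $\sqrt n\,(B-1/n)+Z/\sqrt n$, where $B$ is Bernoulli with mean $1/n$ and $Z$ is an independent standard Gaussian. This mixture of two Gaussians has mean $0$ and variance $1$. Let $\phi$ be uniform on the unit sphere of $\R^m$. A \emph{sample} is a vector whose component along $\phi$ has law $\nu$ and whose component in $\phi^\perp$ is an independent standard Gaussian.

\begin{hypothesis}\label{hyp}
For every fixed $n$, if a randomized polynomial time algorithm receives $nm$ independent samples and outputs $\hat\phi$ with $\norm{\hat\phi}\le1$, then $\E(\phi^\top\hat\phi)^2\to0$ as $m\to\infty$.
\end{hypothesis}

The hypothesis is unproved. When the first two moments match those of a Gaussian, the standard spectral method needs about $m^{3/2}$ samples, and there are lower bounds for this type of problem in several restricted models \cite{DKS,DH,DKPP}. Hiding a sparse, nearly nonnegative vector in Gaussian data is an idea we take from Bandeira, Kunisky and Wein \cite{BKW}.

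\begin{theorem}\label{thm:hard}
Assume Hypothesis \ref{hyp}. Fix $n\ge16$, and let $d=(n+1)m$ and $\epsilon=\frac1{16}\sqrt{n/m}$. For all large $m$, a deterministic algorithm that uses $\mathrm{poly}(d,t,1/\epsilon)$ operations in round $t$ has regret at least $m/8=\Omega(\sqrt d/\epsilon)$ on some instance.
\end{theorem}

The proof is in Appendix \ref{app:hard}. For these parameters $\Det(k)=O(m\log n/n)$, and $n$ is arbitrary. So under the hypothesis no efficient deterministic algorithm has regret $O(\Det(k))$, and Ellipsoid Cascade is optimal among such algorithms at these parameters. We do not determine the best efficient deterministic regret when $\epsilon\sqrt d$ grows with $d$.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Proposition \ref{prop:adapt}}\label{app:adapt}

Let $b\ge2$ be an integer with $3b^{6b}\le d$. We assume $\mu<b/32$ and derive a contradiction.

\emph{Step 1: two instances.} Take the complete $q$-ary tree of depth $b$, with $q=b^6$. Each internal node picks one of its children uniformly and independently. Let $\chi(v)$ be the leaf reached by following the picks from $v$. Assign distinct coordinate vectors $e_i$ to the leaves and $e'_v$ to the non-root nodes. This uses at most $3q^b\le d$ coordinates. In stages $l=b-1,\dots,0$, nature goes through the children $v$ of the depth-$l$ nodes in a fixed order and presents $(e_{\chi(v)}+e'_v)/\sqrt2$.

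Let $\gamma_l=(4bq^l)^{-1/2}$. Let $\theta^0$ have coefficient $\sqrt2\gamma_l$ on $e'_v$ whenever $v$ is the pick of a depth-$l$ node, and $0$ elsewhere. Let $\theta^1=\theta^0+\frac12e_{\chi(\mathrm{root})}$. Then $\norm{\theta^0}^2=1/2$ and $\norm{\theta^1}^2=3/4$. Under $\theta^0$, the true value in stage $l$ is $\gamma_l$ for a picked child and $0$ for any other.

\emph{Step 2: high guesses are rare under $\theta^0$.} Call a guess in stage $l$ \emph{high} if it exceeds $\gamma_l$. A high guess on an unpicked child is a mistake at tolerance $\gamma_l$, so the expected number of these is at most $4\mu bq^l$.

Fix a depth-$l$ node. The law of the guess on its $s$-th child is the same for all values of the pick in $\{s,\dots,q\}$. Let $p_s$ be the probability of a high guess under this law. The expected number $H$ of high guesses on unpicked children of the node is at least $\sum_sp_s(q-s)/q$. Separating the last $\sqrt q$ children, the probability of a high guess on the picked child is
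\[
\sum_s\frac{p_s}q\le\frac{1+H}{\sqrt q}.
\]
The depth-$l$ node on the path of picks from the root is uniform, and it is independent of the play through stage $l$. So the probability that some guess on this path is high is at most $b(1+4\mu b)/b^3<1/2$.

\emph{Step 3: changing the state.} The values under $\theta^0$ and $\theta^1$ differ only on this path, where those under $\theta^1$ are larger by $1/(2\sqrt2)$. If no guess on the path is high under $\theta^0$, the answers there are $+1$ for both states, so the two runs coincide. The run under $\theta^1$ then has $b$ errors larger than $1/4$. Hence $16\mu\ge b/2$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:hard}}\label{app:hard}

Suppose the regret is below $m/8$ on all instances for infinitely many $m$, and consider only these $m$. By adding a clock, we may assume that the algorithm returns a guess within its time bound on every input. Let $g_1,\dots,g_T$ be the samples, with $T=nm$, and let $a_t=\phi^\top g_t$.

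\emph{Step 1: a simulated game.} We process the samples in order while running a copy of the algorithm in $\R^m\times\R^T$. At step $t$, define for $g\in\R^m$ and $y\in\{\pm1\}$ the direction
\[
u_t^y(g)=\frac{(yg,\sqrt m\,e_t)}{\sqrt{\norm g^2+m}}.
\]
Let $x_t^y(g)$ be the guess that the copy, in its current state, would make on this direction. Put $f_t(g)=1$ if $y\,x_t^y(g)\le0$ for some $y$, and $f_t(g)=0$ otherwise. Since $u_t^{+1}(g)=u_t^{-1}(-g)$, we have $f_t(g)+f_t(-g)\ge1$. If $f_t(g_t)=1$, we choose such a sign $y_t$ and give the copy the direction $u_t^{y_t}(g_t)$ and the answer $y_t$. Otherwise we discard the sample and set $y_t=0$. The function $f_t$ can be evaluated in polynomial time from $g_1,\dots,g_{t-1}$.

\emph{Step 2: the game is legal.} Write $a^\pm=\max\{\pm a,0\}$ and define
\[
\theta=\frac14\Big(\phi,\ \sum_t\frac{y_t(a_t^-+n^{-1/2})}{\sqrt m}\,e_t\Big).
\]
For every sample that is used,
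\[
y_t\,u_t^{y_t}(g_t)^\top\theta=\frac{a_t^++n^{-1/2}}{4\sqrt{\norm{g_t}^2+m}}>0\ge y_t\,x_t^{y_t}(g_t).
\]
So all answers are correct for $\theta$. Since $a_t^-\le|1-Z_t|/\sqrt n$, we have $\E(a_t^-+n^{-1/2})^2\le6/n$. By the law of large numbers and Gaussian concentration, with probability $1-o(1)$ we have $\norm\theta\le1$ and $\norm{g_t}^2\le3m$ for all $t$. On this event, every used sample with $a_t\ge\sqrt n/2$ is a mistake. There are fewer than $m/8$ of them, because the guarantee of a deterministic algorithm holds for every $\theta$ consistent with the transcript.

Let $\nu_+=N(\sqrt n-1/\sqrt n,\,1/n)$ be the law of $a_t$ given $B_t=1$. It gives mass less than $1/16$ to $\{a<\sqrt n/2\}$. Let $\gamma=N(0,1)$, and let $p_t(a)=\E_g[f_t(g)\mid\phi^\top g=a]$ for a standard Gaussian $g$. Counting the used samples with $B_t=1$ gives
\[
\frac1n\sum_t\E\int p_t\,d\nu_+\le\frac m8+\frac m{16}+o(m).
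\]
On the other hand, $\int p_t\,d\gamma\ge1/2$ by Step 1. So for a uniformly random $t$ and large $m$,
\begin{equation}\label{eq:gap}
\E\Big[\int p_t\,d\gamma-\int p_t\,d\nu_+\Big]\ge\frac14.
\end{equation}

\emph{Step 3: recovering $\phi$.} Let $\tau=\sqrt{1-1/(2n)}$. For a standard Gaussian vector $\zeta$, define
\[
\tilde f(g)=\E_\zeta f_t\big(\tau g+\sqrt{1-\tau^2}\,\zeta\big),\qquad
\psi(g)=\E_\zeta\big[f_t\big(\tau g+\sqrt{1-\tau^2}\,\zeta\big)\,\zeta\big].
\]
Then $\nabla\tilde f=\sqrt{2n-1}\,\psi$ and $\norm\psi\le1$. Let $\tilde p(a)=\E_g[\tilde f(g)\mid\phi^\top g=a]$, and let
\[
\nu'=N\Big(\frac{\sqrt n-1/\sqrt n}{\tau},\ \frac1{2n-1}\Big).
\]
These choices give $\int\tilde p\,d\gamma=\int p_t\,d\gamma$ and $\int\tilde p\,d\nu'=\int p_t\,d\nu_+$. Since $\nu'$ has variance below $1$, its $\chi^2$ divergence $\kappa$ from $\gamma$ is finite, and it depends only on $n$. By the Cauchy--Schwarz, Gaussian Poincar\'e and Jensen inequalities,
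\[
\Big(\int\tilde p\,d\gamma-\int\tilde p\,d\nu'\Big)^2\le\kappa\operatorname{Var}_\gamma(\tilde p)\le\kappa\int(\tilde p')^2\,d\gamma\le2n\kappa\,\E_g(\phi^\top\psi(g))^2.
\]
With \eqref{eq:gap}, this shows that $\E(\phi^\top\psi(g))^2\ge1/(32n\kappa)$.

The recovery algorithm draws $t$ and $g$, estimates $\psi(g)$ from $m^2$ draws of $\zeta$, and projects the estimate onto the unit ball. The mean squared error is at most $1/m$. Its output therefore satisfies $\E(\phi^\top\hat\phi)^2\ge1/(32n\kappa)-o(1)$ for infinitely many $m$, contradicting Hypothesis \ref{hyp}. \qed

\end{document}
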